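\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\rr{{\mathbb{R}}}
\def\rrd{{\mathbb{R}^d}}
\def\vp{{\varepsilon}}
\def\dv{{\rm div}}
\def\dist{{\rm dist}}
\def\cale{{\mathcal{E}}}
\def\calb{{\mathcal{B}}}
\def\call{{\mathcal{L}}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{The optimal rate of convergence to equilibrium for degenerate nonlinear Fokker--Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study how fast solutions of
$$u_t-\Delta\beta(u)+\dv(E(x)b(u)u)=0,\quad t\ge0,\ x\in\rrd,\ d\ge2,$$
approach equilibrium when $\beta(r)$ behaves like $r^m$, $m>1$, near zero. If $E=-\nabla\Phi$ for an arbitrary confining Lipschitz potential, every weak solution with bounded, compactly supported initial datum converges in $L^1$ to an equilibrium at the rate $t^{-\alpha}$, where $\alpha$ is explicit and depends only on $d$ and $m$. No convexity, analyticity or functional inequality is assumed, and the equilibria may form an infinite dimensional set. The exponent is optimal for all $d\ge2$ and $m>1$. The gradient structure is essential: for smooth confining drifts which are not gradients, convergence can be slower than any prescribed rate. With nondegenerate diffusion the same drifts always give exponential convergence. The results carry over to the time marginals of the nonlinear distorted Brownian motion.
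\end{abstract}

\section{Introduction}

The subject of this paper is the speed with which nonnegative solutions of the nonlinear Fokker--Planck equation (NFPE)
\begin{equation}\label{eq}
\begin{array}{c}
u_t-\Delta\beta(u)+\dv(Eb(u)u)=0\ \mbox{ in }(0,\infty)\times\rrd,\\[1mm]
u(0,x)=u_0(x),\quad x\in\rrd,
\end{array}
\end{equation}
approach a stationary state. Throughout, $d\ge2$, an exponent $m\ge1$ is fixed, and the hypotheses are drawn from the following list.
\begin{itemize}
\item[(i)] $\beta\in C^1([0,\infty))$, $\beta(0)=0$, $\gamma r^{m-1}\le\beta'(r)\le\gamma_1r^{m-1}$ for $0<r\le1$, and $\beta'(r)\ge\gamma$ for $r\ge1$, where $0<\gamma\le\gamma_1$.
\item[(ii)] $b\in C^1([0,\infty))$ and $0<b_0\le b\le b_1<\infty$.
\item[(iii)] $E\in L^\infty(\rrd;\rrd)$.
\item[(iv)] $E=-\nabla\Phi$, where $\Phi$ is Lipschitz and $\Phi(x)\to+\infty$ as $|x|\to\infty$.
\end{itemize}
The diffusion is nondegenerate if $m=1$ and degenerate if $m>1$. The model of the degenerate case is the porous medium equation $\beta(r)=r^m$, $b\equiv1$. Hypothesis (iv) says nothing about the shape of $\Phi$, which may have infinitely many wells joined by arbitrarily thin and long channels.

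Our main result (Theorem \ref{main}) is that, if $m>1$ and (i)--(iv) hold, then every weak solution with bounded, compactly supported initial datum has a limit $u_\infty$ and $|u(t)-u_\infty|_1\le Ct^{-\alpha}$, where
\begin{equation}\label{alpha}
\alpha=\left\{\begin{array}{ll}
\dfrac{m-1}{1+2(d-1)(m-1)}&\mbox{if }1<m\le2,\\[4mm]
\dfrac1{(2d-1)(m-1)}&\mbox{if }m\ge2.\end{array}\right.
\end{equation}
The potential enters $C$ only through its Lipschitz constant and the height and volume of one sublevel set. The exponent $\alpha$ cannot be improved (Theorem \ref{sharp}). If (iv) is replaced by the confinement condition
\begin{itemize}
\item[(v)] $E(x)\cdot x\le-c_0|x|$ for a.e.\ $x$ outside some ball, where $c_0>0$,
\end{itemize}
then for $m>1$ there is no general rate at all, even for $C^\infty$ drifts (Theorem \ref{slow}), while for $m=1$ the convergence is exponential (Theorem \ref{nondeg}).

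Equation \eqref{eq} is a mean field model in which diffusivity and mobility depend on the local density. If $u_0$ is a probability density, then by \cite[Section 2]{BR0} a weak solution $u(t)$ is the density at time $t$ of a probabilistically weak solution of the McKean--Vlasov equation
\begin{equation}\label{sde}
dX(t)=E(X(t))\,b(u(t,X(t)))\,dt+\Big(\frac{2\beta(u(t,X(t)))}{u(t,X(t))}\Big)^{1/2}dW(t),
\end{equation}
known as the nonlinear distorted Brownian motion. Our $L^1$ estimates are therefore estimates in total variation for the law of $X(t)$.

Our starting point is the $H$-theorem of Barbu and R\"ockner \cite{BR1} for $m=1$ and gradient drifts. They left open the degenerate case, and asked for a general result with convergence rates which would also take in the porous medium equation of Carrillo and Toscani \cite{CT}. For degenerate diffusion they later proved compactness of $\omega$-limit sets and mean ergodicity \cite{BR2,BR3}. On bounded domains, convergence to one of a continuum of equilibria goes back to Bertsch and Hilhorst \cite{BH}, and was obtained for saturating mobilities in \cite{CFG}. These are qualitative results. Rates have come from the entropy method \cite{CT,Otto,CJMTU}, under convexity assumptions which leave a single equilibrium of each mass. Recently Huang, R\"ockner and Wang \cite{HRW} derived rates from nonlinear Poincar\'e and weak Poincar\'e inequalities, for a class of possibly degenerate equations built to have an everywhere positive stationary density $e^{-V}$. In our setting the equilibria have compact and in general disconnected support, and the mass does not determine the limit. We know of no earlier rate that is valid for all potentials. Since \eqref{alpha} describes the worst case, particular potentials, such as the uniformly convex ones, give faster convergence.

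The proof of Theorem \ref{main} rests on three facts. First, the distance from $u(t)$ to each equilibrium is nonincreasing, so it is enough to find one time at which $u$ is close to some equilibrium. Second, the total future dissipation in a layer of thickness $h$ of the chemical potential is at most $2h$ times the present distance to the set of equilibria. Third, every sublevel set of $\Phi$ satisfies a Poincar\'e inequality at depth $h$, whose constant is an explicit integral that we call a resistance. Narrow channels belonging to different layers occupy different parts of space, so the sum of all the resistances obeys the same bound as a single one. This last observation produces the optimal exponent. The first fact is classical \cite{BH}. Our test functions are adapted entropies in the sense of \cite{AP}, used like the truncations of \cite{BG}, and the Poincar\'e inequality is proved by the standard device of chains of balls \cite{HK}.

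Section \ref{s2} collects what we need about weak solutions. The main theorem is stated in Section \ref{s3} and proved in Section \ref{s4}, and its optimality is shown in Section \ref{s5}. Section \ref{s6} deals with drifts which are not gradients, using a vector field constructed in the Appendix.

\medskip\noindent{\bf Notation.} We write $|\cdot|_p$ for the norm of $L^p=L^p(\rrd)$, $L^1_+$ for the cone of nonnegative functions in $L^1$, and $H^{\pm1}=H^{\pm1}(\rrd)$. The Lebesgue measure of a set $A$ is $|A|$, and $\langle f\rangle_A$ is the mean of $f$ over $A$. If $B$ is a ball, $kB$ is the concentric ball with $k$ times the radius. Space integrals without a domain are over $\rrd$. We set
$$\sigma(r)=b(r)r,\qquad\chi(s)=\min(1,s_+).$$
The letters $c,C$ denote positive constants which may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$.

\section{Existence of weak solutions for NFPE \eqref{eq}}\label{s2}

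Let $u_0\in L^1_+\cap L^\infty$. A {\it weak solution} is a function $u\in C([0,\infty);L^1_+)$ with $u(0)=u_0$ which solves \eqref{eq} in the sense of distributions and satisfies
$$u\in L^\infty((0,T)\times\rrd),\qquad\beta(u)\in L^2(0,T;H^1)\qquad\mbox{for all }T>0.$$
Thus $u_t=\dv\,J$, where the flux $J=\nabla\beta(u)-E\sigma(u)$ belongs to $L^2((0,T)\times\rrd)$ and vanishes a.e.\ on $\{u=0\}$. Uniqueness is not needed for the main theorem, which holds for every weak solution. The next proposition is standard, and we include a proof because $E$ is merely bounded.

\begin{proposition}\label{exist} Assume {\rm(i)--(iii)}.

{\rm(a)} Every weak solution has constant mass and satisfies
\begin{equation}\label{bounds}
\sup_{t\ge0}|u(t)|_\infty\le C,\qquad\int_0^T|\nabla\beta(u)|_2^2\,dt\le C(1+T)|u_0|_1,
\end{equation}
where $C$ depends only on $d,\beta,b$ and upper bounds for $|E|_\infty$, $|u_0|_1$, $|u_0|_\infty$.

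{\rm(b)} There are maps $S(t):L^1_+\to L^1_+$ such that $|S(t)u_0-S(t)v_0|_1\le|u_0-v_0|_1$ and such that $t\mapsto S(t)u_0$ is a weak solution whenever $u_0$ is bounded.

{\rm(c)} Let $\beta(r)=r^m$, $b\equiv1$, and let $E$ be Lipschitz. If $u,v$ are weak solutions with the same initial datum and with drifts $E$ and $\widetilde E\in L^\infty$, then $\|u(t)-v(t)\|_{H^{-1}}\le Ce^{Ct}|E-\widetilde E|_\infty$. Here $C$ depends only on the constants in {\rm(a)} and on the Lipschitz constant of $E$. In particular, weak solutions are unique in this case.
\end{proposition}

We use the following chain rule, in the manner of \cite{AL}.

\begin{lemma}\label{chain}
Let $u$ be a weak solution. Let $\theta(x,r)$ be continuous, nondecreasing in $r$ and bounded for bounded $r$, and suppose that $\theta(\cdot,u)\in L^2(0,T;H^1)$ for all $T$. Put $\Theta(x,r)=\int_0^r\theta(x,s)ds$. Then, for $0\le t_1<t_2$,
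$$\int\Theta(x,u(t_2))dx-\int\Theta(x,u(t_1))dx=-\int_{t_1}^{t_2}\!\!\int J\cdot\nabla[\theta(x,u)]\,dx\,dt.$$
\end{lemma}

\pf{Proof.} Let $w=u(t+\tau)-u(t)=\dv\int_t^{t+\tau}J\,ds$. By convexity,
$$\theta(x,u(t))\,w\le\Theta(x,u(t+\tau))-\Theta(x,u(t))\le\theta(x,u(t+\tau))\,w.$$
Integrate over $(t_1,t_2)\times\rrd$, divide by $\tau$ and let $\tau\downarrow0$. \eop

\pf{Proof of Proposition \ref{exist}.} (a) Testing with cut-off functions shows that the mass is constant. For the first bound we use the iteration of \cite{Ali}. Let $w=(u-1)_+$ and $k\ge2$. Lemma \ref{chain} with $\theta=k(r-1)_+^{k-1}$, Young's inequality and $|\{u>1\}|\le|u_0|_1$ give
$$\frac d{dt}\int w^k+\gamma|\nabla w^{k/2}|_2^2\le Ck^2\Big(1+\int w^k\Big).$$
By the Nash inequality $|f|_2^2\le\delta|\nabla f|_2^2+C\delta^{-d/2}|f|_1^2$, with $\delta\asymp k^{-2}$,
$$\frac d{dt}\int w^k+\int w^k\le Ck^{d+2}\Big(1+\Big(\int w^{k/2}\Big)^2\Big).$$
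Hence $Y_k=\max\{(1+|u_0|_1+|u_0|_\infty)^k,\sup_t\int w^k\}$ satisfies $Y_k\le Ck^{d+2}Y_{k/2}^2$. So $Y_k^{1/k}$ is bounded along $k=2^j$, which is the first bound. The second follows from Lemma \ref{chain} with $\theta=\beta(r)$.

(b) Let $E_n$ be mollifications of $E$. Choose smooth $\beta_n\to\beta$ and $b_n\to b$ in $C^1_{\rm loc}$ such that $\beta_n(0)=0$, $\beta_n'\ge1/n$, $\beta_n'\ge\gamma/2$ on $[1,\infty)$, $b_0\le b_n\le b_1$, and $\beta_n',b_n$ are constant for large $r$. For nonnegative data in $C_0^\infty$ the regularized problems have classical solutions $u_n\ge0$ \cite[Chapter V]{LSU}, which depend contractively on the data in $L^1$. They satisfy \eqref{bounds} uniformly in $n$. Consequently $u_n$ is equicontinuous with values in $H^{-1}$, and
$$\int_0^T\!\!\int(u_n(t+\tau)-u_n(t))(\beta_n(u_n(t+\tau))-\beta_n(u_n(t)))\,dx\,dt\le C(T)\tau.$$
Thus $\beta_n(u_n)$, and with it $u_n$, is relatively compact in $L^2_{\rm loc}$ of space-time. A subsequence converges a.e., and weakly in $L^2$ for each $t$, to a weakly continuous distributional solution $u$. It has constant mass and satisfies \eqref{bounds}.

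To see that $u$ is continuous in $L^1$, put $y(t)=\int\!\int_0^{u(t,x)}\beta(s)\,ds\,dx$. The proof of Lemma \ref{chain} shows that $y$ agrees a.e.\ with a continuous function $\tilde y$, and $y\le\tilde y$ by weak lower semicontinuity. Given $t$, choose $t_i\to t$ with $y(t_i)=\tilde y(t_i)$ and $|t_i-t|\,|\nabla\beta(u(t_i))|_2^2\to0$. Then
$$y(t)\ge y(t_i)+\int\beta(u(t_i))(u(t)-u(t_i))\,dx\longrightarrow\tilde y(t).$$
So $y$ is continuous. Strict convexity, weak continuity and conservation of mass now give continuity in $L^1$.

By contractivity and a diagonal argument, one subsequence serves for all data in $C_0^\infty$. The limit maps are contractions and extend to $L^1_+$. Bounded data are handled by approximation and \eqref{bounds}.

(c) As in \cite{BC}, let $w=u-v$ and $\omega=(I-\Delta)^{-1}w$. Then
\begin{align*}
\frac12\frac d{dt}\|\omega\|_{H^1}^2={}&\int(u^m-v^m)(\omega-w)+\int(\omega-\Delta\omega)\,E\cdot\nabla\omega\\
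&+\int v\,(E-\widetilde E)\cdot\nabla\omega.
\end{align*}
The first integral is at most $C|\omega|_2^2$, because $|u^m-v^m|^2\le C(u^m-v^m)w$. The second is at most $C\|\omega\|^2_{H^1}$, because
$$-\int\Delta\omega\,E\cdot\nabla\omega=\int\Big(\nabla\omega\cdot DE\,\nabla\omega-\frac12|\nabla\omega|^2\dv E\Big).$$
Gronwall's lemma completes the proof. \eop

\section{The universal rate of convergence}\label{s3}

Let $m>1$ and put
$$a=\frac1{m-1},\qquad\kappa=\min(1,a),\qquad g(r)=\int_0^r\frac{\beta'(s)}{sb(s)}\,ds.$$
Then \eqref{alpha} reads
\begin{equation}\label{alpha2}
\kappa/\alpha=2d-1+a-\kappa.
\end{equation}
By (i) and (ii), $g$ is an increasing bijection of $[0,\infty)$. Let $G$ be its inverse, extended by zero to $(-\infty,0)$. On every bounded interval $(0,\bar p]$,
\begin{equation}\label{G}
G(p)\asymp\sigma(G(p))\asymp p^a,\qquad G'(p)\asymp p^{a-1}.
\end{equation}
In particular $G$ is H\"older continuous with exponent $\kappa$ on $(-\infty,\bar p]$.

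Under (iv), equation \eqref{eq} takes the form $u_t=\dv(\sigma(u)\nabla\xi)$, where
$$p=g(u),\qquad\xi=\Phi+p.$$
It helps to think of $\Phi$ as a terrain, of $p$ as the depth of a fluid lying on it, and of the chemical potential $\xi$ as the level of the fluid.

An {\it equilibrium} is a function $v=G(q)$, where $q\ge0$ is continuous with compact support and $q+\Phi$ is locally constant on $\{q>0\}$. Such a $q$ is $|E|_\infty$-Lipschitz, and a component of $\{q>0\}$ on which $q+\Phi=\mu$ is a component of $\{\Phi<\mu\}$. An equilibrium is thus a family of lakes, each with its own level. Its flux vanishes, so it is a stationary solution.

\begin{theorem}\label{main}
Assume {\rm(i)--(iv)} with $m>1$, and normalize $\min\Phi=0$. Let $u$ be a weak solution with $u_0\le G(\bar\mu-\Phi)$ for some $\bar\mu>0$. Then there is an equilibrium $u_\infty$ such that
\begin{equation}\label{rate}
|u(t)-u_\infty|_1\le Ct^{-\alpha}\qquad\mbox{for all }t>0,
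\end{equation}
with $\alpha$ given by \eqref{alpha}. The constant $C$ depends only on $d,\beta,b$ and on upper bounds for $|E|_\infty$, $\bar\mu$ and $|\{\Phi<\bar\mu\}|$.
\end{theorem}

Every bounded $u_0$ with compact support satisfies the hypothesis for some $\bar\mu$. For general data, compare $u_0$ with $\min(u_0,G(\mu-\Phi))$ by means of Proposition \ref{exist}(b) and let $\mu\to\infty$. This gives the following.

\begin{corollary}
Under the same hypotheses on the coefficients, $S(t)u_0$ has a limit $u_\infty$ in $L^1$ for every $u_0\in L^1_+$, and for every $\mu>0$
$$|S(t)u_0-u_\infty|_1\le2\,|(u_0-G(\mu-\Phi))_+|_1+C(\mu)\,t^{-\alpha}.$$
\end{corollary}

\begin{remark}\rm
(a) The solution stays below $G(\bar\mu-\Phi)$, so the values of $\Phi$ outside $\{\Phi\le\bar\mu\}$ play no role. After a modification there, the theorem applies to locally Lipschitz potentials such as $|x|^2/2$.

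(b) If $u_t=\vp\Delta u^m+\dv(u\nabla\Phi)$ with $0<\vp\le1$, then $\vp^au$ solves the same equation with $\vp=1$. For a fixed bounded datum with compact support we get $|u(t)-u_\infty|_1\le C\vp^{-a}t^{-\alpha}$, with $C$ independent of $\vp$. The relaxation time is therefore polynomial in $1/\vp$ for every potential. For linear diffusion in a potential with several wells it is exponential in $1/\vp$.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{s4}

Fix $L\ge|E|_\infty$ and put $\Omega=\{\Phi<\bar\mu\}$. In this section constants depend only on the quantities listed in the theorem.

\begin{lemma}\label{mono} Let $u$ be a weak solution.

{\rm(a)} For every equilibrium $v$, the function $t\mapsto\int\min(u(t),v)\,dx$ is nondecreasing. Consequently $|u(t)-v|_1$ is nonincreasing, and each of the inequalities $u\le v$ and $u\ge v$ persists in time.

{\rm(b)} For $\mu\in\rr$, $h>0$ and $0\le t_1<t_2$,
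\begin{equation}\label{flux}
\int_{t_1}^{t_2}\!\!\int_{\{u>0,\ \mu<\xi<\mu+h\}}\frac{|J|^2}{\sigma(u)}\,dx\,dt\le h\,|u(t_1)-u(t_2)|_1.
\end{equation}
\end{lemma}

\pf{Proof.} Let $g_\vp=\max(g,\vp)$ and $\xi_\vp=\Phi+g_\vp(u)$. Since $g_\vp(u)$ is a Lipschitz function of $\beta(u)$, we have $\xi_\vp\in L^2(0,T;H^1_{\rm loc})$, and
\begin{equation}\label{J}
J=\sigma(u)\nabla\xi_\vp\ \mbox{ on }\{p>\vp\},\qquad|\nabla\xi_\vp|\le L\ \mbox{ on }\{p\le\vp\}.
\end{equation}
On any bounded subset of space-time, the integral of $|J|1_{\{p\le\vp\}}$ tends to zero with $\vp$, because $J=0$ on $\{u=0\}$.

(a) Let $v=G(q)$. Apply Lemma \ref{chain} with $\theta=-\chi((q(x)-g_\vp(r))/\delta)$, $0<\delta<1$. This function is supported in $\{q>0\}$, where $\nabla q=-\nabla\Phi$. Hence
$$\nabla[\theta(x,u)]=\delta^{-1}1_{\{0<q-g_\vp(u)<\delta\}}\nabla\xi_\vp,$$
and \eqref{J} gives $J\cdot\nabla[\theta(x,u)]\ge-\delta^{-1}L|J|1_{\{p\le\vp,\,q>0\}}$. Let $\vp\to0$ and then $\delta\to0$. Since $\Theta(x,r)\to-\min(r,v(x))$, the first assertion follows. The others follow from it and from conservation of mass.

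(b) Take $\theta=\chi((\Phi(x)+g_\vp(r)-\mu)/h)-1$, which is supported in the compact set $\{\Phi\le\mu+h\}$. Then $\nabla[\theta(x,u)]=h^{-1}1_{\{\mu<\xi_\vp<\mu+h\}}\nabla\xi_\vp$, and $\Theta$ is $1$-Lipschitz in $r$. Use \eqref{J} and let $\vp\to0$. \eop

In particular $u\le G(\bar\mu-\Phi)$ for all times. Now let $f=\chi((\xi-\mu)/h)$. On the set $\{\Phi<\mu-h/2\}$ we may replace $\xi$ by $\xi_\vp$ with $\vp<h/2$ without changing $f$, so $f$ is in $H^1$ there for a.e.\ $t$. At points of this set where $\nabla f\ne0$, we have $\nabla f=J/(h\sigma(u))$ and $p>\mu-\Phi$, so $\sigma(u)\ge c(\mu-\Phi)^a$ by \eqref{G}. Therefore \eqref{flux} yields
\begin{equation}\label{flux2}
\int_{t_1}^{t_2}\!\!\int_{\{\Phi<\mu-h/2\}}(\mu-\Phi)^a|\nabla f|^2\,dx\,dt\le\frac Ch\,|u(t_1)-u(t_2)|_1.
\end{equation}

\begin{remark}\label{local}\rm
The identity $E=-\nabla\Phi$ was used only where $u>0$ and $\nabla[\theta(x,u)]\ne0$. For a general bounded $E$, the estimates \eqref{flux} and \eqref{flux2} remain true if this identity holds on $\{u>0,\ \mu<\xi<\mu+h\}$. Part (a) remains true for $v=G(\mu-\Phi)$ if it holds on $\{u>0,\ \mu-1<\xi<\mu\}$.
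\end{remark}

Next we prove a Poincar\'e inequality on an arbitrary sublevel set.

\begin{lemma}\label{poinc}
Let $\mu\le\bar\mu$, $h>0$, $O=\{\Phi<\mu-h\}$ and $O'=\{\Phi<\mu-h/2\}$. For $x\in O$, let $B_x$ be the open ball with centre $x$ and radius $r_x=(\mu-\Phi(x))/(10L)$. Given $f\in H^1(O')$, put
$$R=\int_{O'}(\mu-\Phi)^{2-2d-a}dx,\qquad D=\int_{O'}(\mu-\Phi)^a|\nabla f|^2dx.$$
Then there is a locally constant function $\bar f$ on $O$ such that
\begin{align}
\big\langle|f-\bar f(x)|^2\big\rangle_{B_x}&\le CRD\quad\mbox{for all }x\in O,\label{P1}\\
\int_O|f-\bar f|^2dx&\le CRD.\label{P2}
\end{align}
\end{lemma}

\pf{Proof.} Write $\delta=\mu-\Phi$. On $5B_x$ we have $\frac12\delta(x)<\delta<\frac32\delta(x)$, so $5B_x\subset O'$. If $B_x$ meets $B_y$, then $r_y\le\frac{11}9r_x$ and hence $B_y\subset5B_x$. Call $x,y\in O$ equivalent if there is a chain $x=x_0,\dots,x_N=y$ in $O$ such that $B_{x_i}$ meets $B_{x_{i+1}}$ for each $i$. The equivalence classes are open.

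Take such a chain with $N$ minimal. Then $B_{x_i}$ and $B_{x_k}$ are disjoint for $|i-k|\ge2$. If $z\in5B_{x_i}$, then $B_{x_i}$ has radius comparable to $\delta(z)/L$ and lies within distance $2\delta(z)/L$ of $z$. Comparing volumes, we see that each $z$ belongs to at most $C(d)$ of the balls $5B_{x_i}$. The Poincar\'e inequality in these balls and the Cauchy--Schwarz inequality give
\begin{align*}
|\langle f\rangle_{B_x}-\langle f\rangle_{B_y}|&\le C\sum_ir_{x_i}^{1-d}\int_{5B_{x_i}}|\nabla f|\,dz\\
&\le C\int_{O'}\delta^{1-d}|\nabla f|\,dz\le C(RD)^{1/2}.
\end{align*}
Moreover, $R\ge\int_{B_x}\delta^{2-2d-a}dz\ge c\,\delta(x)^{2-d-a}$, and so
$$\big\langle|f-\langle f\rangle_{B_x}|^2\big\rangle_{B_x}\le Cr_x^{2-d}\int_{B_x}|\nabla f|^2dz\le CRD.$$
Choose a point $y$ in each class and put $\bar f=\langle f\rangle_{B_y}$ on that class. This proves \eqref{P1}. By the Vitali lemma, $O$ is covered by balls $B_{y_i}$, $y_i\in O$, such that the balls $\frac15B_{y_i}\subset\Omega$ are disjoint. On $B_{y_i}\cap O$ we have $\bar f=\bar f(y_i)$. Summing \eqref{P1} and using $\sum|B_{y_i}|\le5^d|\Omega|$, we obtain \eqref{P2}. \eop

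We now cut the range of $\xi$ into layers. Fix $h\in(0,1]$ and let $\mu_j=jh$. Below, $j$ runs over the positive integers with $\mu_j\le\bar\mu$. Put
$$f_j=\chi((\xi-\mu_j)/h),$$
and let $O_j=\{\Phi<\mu_{j-1}\}$, $B_x^j$, $R_j$, $D_j$, $\bar f_j$ be the objects of Lemma \ref{poinc} for $\mu=\mu_j$ and $f=f_j$. The resistances $R_j$ do not depend on $u$. Since $\nu=2d-2+a>1$,
\begin{equation}\label{sumR}
\sum_jR_j=\int_\Omega\ \sum_{j:\ \mu_j-\Phi(x)>h/2}(\mu_j-\Phi(x))^{-\nu}dx\le Ch^{-\nu}.
\end{equation}
Let $\cale$ be the set of equilibria $v\le G(\bar\mu-\Phi)$. It is compact in $L^1$ by the Arzel\`a--Ascoli theorem.

\begin{lemma}\label{static}
There are $\vp_0,C_1>0$, independent of $h$, with the following property. If $0\le u\le G(\bar\mu-\Phi)$ and $\sum_jR_jD_j\le\vp_0$, then the $L^1$ distance from $u$ to $\cale$ is at most $C_1h^\kappa$.
\end{lemma}

\pf{Proof.} Let $W_j=\{x\in O_j:\bar f_j(x)\ge\frac12\}$. This is a union of components of $O_j$, which we regard as filled to the level $\mu_{j-1}$. We claim that, for small $\vp_0$,
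\begin{equation}\label{nest}
W_{j+1}\cap O_j\subset W_j.
\end{equation}
Suppose that $x\in W_{j+1}\cap O_j$ and $\bar f_j(x)<\frac12$. Note that $B^j_x\subset B_x^{j+1}\subset2B^j_x$. At every point either $\xi\le\mu_{j+1}$ and $f_{j+1}=0$, or $\xi>\mu_{j+1}$ and $f_j=1$. Hence, by \eqref{P1},
$$\frac14\le\big\langle|f_j-\bar f_j(x)|^2\big\rangle_{B^j_x}+2^d\big\langle|f_{j+1}-\bar f_{j+1}(x)|^2\big\rangle_{B_x^{j+1}}\le C\vp_0.$$
This is impossible if $\vp_0$ is small, which proves \eqref{nest}.

Define $q=\max_j\,(\mu_{j-1}-\Phi)1_{W_j}$, with $q=0$ if there is no index $j$, and put $\lambda=\Phi+q$. The sets $W_j$ and $O_j\setminus W_j$ are open and the $O_j$ increase with $j$. It follows that $q$ is continuous and that $\lambda$ is locally constant on $\{q>0\}$. Thus $v=G(q)\in\cale$.

Let $Z_j=\{x\in O_j:|f_j-\bar f_j|\ge\frac12\}$ and $N(x)=\sum_j1_{Z_j}(x)$. By \eqref{P2}, $\int N\,dx\le C\vp_0$. We show that
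\begin{equation}\label{count}
|\xi-\lambda|\le(N+3)h\quad\mbox{a.e.\ in }\Omega.
\end{equation}
Suppose first that $\xi(x)>\lambda(x)$, and recall that $\xi\le\bar\mu$ in $\Omega$. There are at least $(\xi-\lambda)/h-3$ indices $j$ with $\lambda<\mu_{j-1}$ and $\mu_{j+1}\le\xi$. For each of them $x\in O_j\setminus W_j$ and $f_j(x)=1$, so $x\in Z_j$.

Suppose next that $\xi(x)<\lambda(x)$. Then $q(x)>0$, so $\lambda(x)=\mu_{k-1}$ for some $k$ with $x\in W_k$. There are at least $(\lambda-\xi)/h$ indices $j\le k$ with $\xi<\mu_{j-1}$. For each of them $x\in O_j$, because $\Phi\le\xi$. Then $x\in W_j$ by \eqref{nest}, while $f_j(x)=0$. Again $x\in Z_j$, and \eqref{count} is proved.

Since $p-q=\xi-\lambda$, the H\"older continuity of $G$ gives $|u-v|\le C(N+3)h^\kappa$ in $\Omega$. Both functions vanish outside $\Omega$, and integration finishes the proof. \eop

\pf{Proof of Theorem \ref{main} (continued).} Let $\rho(t)$ be the $L^1$ distance from $u(t)$ to $\cale$. By Lemma \ref{mono}(a), $\rho$ is nonincreasing and
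\begin{equation}\label{cauchy}
|u(s)-u(t)|_1\le2\rho(t)\qquad\mbox{for }s\ge t.
\end{equation}
Combining \eqref{flux2}, \eqref{sumR} and \eqref{cauchy}, we obtain
$$\int_t^\infty\sum_jR_jD_j(s)\,ds\le C\rho(t)h^{-1-\nu}.$$
So there is $C_2$ such that, whenever $\tau>C_2\rho(t)h^{-1-\nu}$, the hypothesis of Lemma \ref{static} holds at some time in $(t,t+\tau)$. Since $\rho$ is nonincreasing,
\begin{equation}\label{step}
\rho(t+\tau)\le C_1h^\kappa\qquad\mbox{if }\tau>C_2\rho(t)h^{-1-\nu}.
\end{equation}
We may assume that $C_1\ge|u_0|_1\ge\rho(0)$. Put
$$t_0=0,\qquad t_{k+1}=t_k+2C_1C_2\,2^{-k\kappa}\,2^{(k+1)(1+\nu)}.$$
Induction and \eqref{step} with $h=2^{-k-1}$ give $\rho(t_k)\le C_12^{-k\kappa}$. By \eqref{alpha2} we have $1+\nu-\kappa=\kappa/\alpha$, so $t_{k+1}\le C2^{k\kappa/\alpha}$. Hence $\rho(t)\le Ct^{-\alpha}$ for all $t>0$. By \eqref{cauchy}, $u(t)$ converges in $L^1$ to some $u_\infty\in\cale$, and \eqref{rate} holds. \eop

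\section{Optimality of the exponent}\label{s5}

\begin{theorem}\label{sharp} Let $m>1$.

{\rm(a)} Assume {\rm(i)} and {\rm(ii)}. There is $c>0$ such that for every $t\ge1$ one can find a $1$-Lipschitz potential satisfying {\rm(iv)} and an initial datum as in Theorem {\rm\ref{main}}, with $\bar\mu\le2$ and $|\{\Phi<\bar\mu\}|\le C(d)$, for which every weak solution satisfies $|u(t)-u_\infty|_1\ge ct^{-\alpha}$.

{\rm(b)} Let $\beta(r)=r^m$ and $b\equiv1$. There are a single $1$-Lipschitz potential satisfying {\rm(iv)} and a single bounded datum with compact support for which every weak solution satisfies
$$|u(t)-u_\infty|_1\ge c\,t^{-\alpha}(\log t)^{-2(d+a+\alpha)}\qquad\mbox{for all large }t.$$
\end{theorem}

\pf{Proof.} We join two reservoirs by a channel of width $h$ which winds through the whole unit cube. In this proof we do not normalize $\min\Phi$.

{\it Step 1. The potential.} Let $n\ge2$ be an integer, $\ell=1/n$ and $h=\ell/20$. Let $z_0,\dots,z_N$ be a nearest neighbour path which visits every point of $\ell\mathbb Z^d\cap[0,1]^d$ exactly once, running through the slices $x_1=0,\ell,\dots,1$ in turn. Then $N\ge n^d$. Let $\Gamma$ be the polygonal line through the points
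$$z_0-4e_1,\ z_0,\ z_1,\ \dots,\ z_N,\ z_N+4e_1,$$
and let $A_-$, $A_+$ be the closed unit balls centred at its first and last point. Put $\tau=1$ if $m<2$ and $\tau=0$ if $m\ge2$, and define
$$\Phi(x)=\min\{\dist(x,\Gamma),\ \dist(x,A_-\cup A_+)-\tau\}.$$
Then $\Phi=-\tau$ on $A_\pm$, and $\{\Phi<\mu\}$ is connected for every $\mu>0$. Write $v_\mu=G(\mu-\Phi)$. By \eqref{G} and the choice of $\tau$,
\begin{equation}\label{res}
\int_{A_\pm}(v_\mu-v_h)\,dx\asymp h^{\kappa-1}(\mu-h)\qquad\mbox{for }h\le\mu\le2h.
\end{equation}

We need a test function $\psi:\{\Phi<4h\}\to[0,1]$. The $4h$-neighbourhoods of two segments of $\Gamma$ meet only if the segments are consecutive, and then only within distance $\sqrt2\cdot4h<\ell/3$ of their common vertex. On the neighbourhood of $[z_i,z_{i+1}]$ put
$$\psi(x)=\frac1N\Big(i+\chi\big(3\ell^{-2}(x-z_i)\cdot(z_{i+1}-z_i)-1\big)\Big).$$
Put $\psi=0$ near the first long segment and $A_-$, and $\psi=1$ near the last long segment and $A_+$. These definitions agree on overlaps. We have $|\nabla\psi|\le3/(N\ell)\le Ch^{d-1}$, and $\Phi\ge0$ wherever $\nabla\psi\ne0$.

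{\it Step 2. The limit.} Let $u_0=v_{2h}$ on $A_+$ and $u_0=v_h$ elsewhere. By Lemma \ref{mono}(a), $v_h\le u(t)\le v_{2h}$. By Theorem \ref{main} and the connectedness of the sublevel sets, $u_\infty=v_\mu$ for some $\mu\in[h,2h]$. Conservation of mass, \eqref{res} and the H\"older continuity of $G$ give
$$ch^\kappa\le\int(u_0-v_h)\,dx=\int(v_\mu-v_h)\,dx\le C(\mu-h)^\kappa.$$
Thus $\mu-h\ge ch$. Since $\psi=1$ on $A_+$ and $u_\infty\ge u_0$ outside $A_+$, it follows from \eqref{res} that
\begin{equation}\label{gap}
\int\psi(u_0-u_\infty)=\int(1-\psi)(u_\infty-u_0)\ge\int_{A_-}(v_\mu-v_h)\ge c_1h^\kappa.
\end{equation}

{\it Step 3. The channel is slow.} On $\{u>0\}$ we have $h\le\xi\le2h$. Also $|u(t)-u_0|_1\le2|u_0-v_h|_1\le Ch^\kappa$. So \eqref{flux}, applied to the layer $(0,3h)$, gives $\int_0^t\!\int_{\{u>0\}}|J|^2/\sigma(u)\le Ch^{1+\kappa}$. Where $\nabla\psi\ne0$ we have $\sigma(u)\le Ch^a$. Therefore
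$$\Big|\int\psi(u(t)-u_0)\,dx\Big|^2=\Big|\int_0^t\!\!\int J\cdot\nabla\psi\Big|^2\le Ch^{1+\kappa}\,t\,h^{a+2d-2}=Ct\,h^{2\kappa+\kappa/\alpha}.$$
Together with \eqref{gap}, this shows that
\begin{equation}\label{lower}
|u(t)-u_\infty|_1\ge\tfrac12c_1h^\kappa\qquad\mbox{for }t\le c_2h^{-\kappa/\alpha},
\end{equation}
where $c_1,c_2$ do not depend on $n$. Given $t\ge1$, take the smallest $n\ge2$ for which $t\le c_2h^{-\kappa/\alpha}$. This proves (a).

{\it Step 4. Proof of} (b). Let $\Phi^{(k)}$, $u_0^{(k)}$, $h_k$ be the objects above for $n=2^k$. Then $\Phi^{(k)}(x)\ge|x|-R_d$ with $R_d=7+\sqrt d$. Let $r_k=k^{-2}$, and choose a bounded sequence $x_k$ such that the balls $B_k=B(x_k,(R_d+1)r_k)$ are disjoint. Put
$$\Phi_k(x)=r_k\Phi^{(k)}\Big(\frac{x-x_k}{r_k}\Big),\quad\Phi=\inf_k\Phi_k,\quad u_0(x)=\sum_kr_k^a\,u_0^{(k)}\Big(\frac{x-x_k}{r_k}\Big).$$
The function $\Phi$ is $1$-Lipschitz and tends to infinity. The set $\{\Phi_k<r_k/5\}$ lies in $B_k$, at distance at least $4r_k/5$ from its boundary. On this set $\Phi_j\ge4r_k/5$ for $j\ne k$, and hence $\Phi=\Phi_k$. So $\sum_kG(2h_kr_k-\Phi_k)$ is an equilibrium. It lies above $u_0$, and hence above any weak solution $u$. It follows that, in $B_k$,
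$$u(t,x)=r_k^a\,u^{(k)}\Big(\frac t{r_k},\frac{x-x_k}{r_k}\Big),$$
where $u^{(k)}$ is a weak solution with potential $\Phi^{(k)}$ and datum $u_0^{(k)}$. By \eqref{lower}, $|u(t)-u_\infty|_1\ge cr_k^{d+a}2^{-k\kappa}$ for $t\le cr_k2^{k\kappa/\alpha}$. For large $t$ the smallest admissible $k$ is comparable to $\log t$, and (b) follows. \eop

\section{The asymptotic behaviour for non-gradient drifts}\label{s6}

\begin{theorem}\label{slow}
Let $\beta(r)=r^m$ with $m>1$, let $b\equiv1$, and let $\eta(t)>0$ tend to zero as $t\to\infty$. There are a $C^\infty$ vector field $E$, equal to $-x/|x|$ for large $|x|$, and a continuous datum $u_0\ge0$ with the following properties. The unique weak solution is supported in the closed unit ball for all times, it converges in $L^1$ to a stationary solution $u_\infty$, and
$$|u(t)-u_\infty|_1\ge\eta(t)\qquad\mbox{for all large }t.$$
\end{theorem}

The degeneracy is responsible for this behaviour, as the next theorem shows.

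\begin{theorem}\label{nondeg}
Assume {\rm(i)--(iii)} with $m=1$, and {\rm(v)}. For each $M>0$ there is a stationary distributional solution $u_M$ such that $S(t)u_0\to u_M$ in $L^1$ for all $u_0\in L^1_+$ of mass $M$. If $u_0$ is bounded with compact support, then $|S(t)u_0-u_M|_1\le Ce^{-\lambda t}$ for some $C,\lambda>0$.
\end{theorem}

\begin{remark}\rm
In \cite{BR1}, convergence in $L^1$ for $m=1$ is derived under the balance condition $\gamma_1\Delta\Phi\le b_0|\nabla\Phi|^2$ a.e., with $\Phi\in W^{2,1}_{\rm loc}$. That condition makes $e^{-b_0\Phi/\gamma_1}$ a positive subharmonic function. By the maximum principle it is therefore incompatible with $\Phi\to\infty$. Theorem \ref{nondeg} requires neither a balance condition nor a potential.
\end{remark}

Theorem \ref{slow} is based on a drift which holds a positive mass in place although it vanishes on a whole line through that mass. An arbitrarily small push along the line then drains everything. We write $x=(x_1,x')$ and $F=(F_1,F')$. The following lemma is proved in the Appendix.

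\begin{lemma}\label{field}
There are $\delta\in(0,\frac12)$, a smooth vector field $F$ and a continuous function $U\ge0$, not identically zero and supported in $\{|x_1|\le1,\ |x'|^2\le\delta\}$, such that $U^m\in C^1$, $\dv(\nabla U^m-FU)=0$, and
\begin{equation}\label{F}
|F_1(x)|\le C|x'|^2,\qquad F'(x)\cdot x'\le0\qquad\mbox{for }|x'|^2\le2\delta.
\end{equation}
\end{lemma}

\begin{lemma}\label{gadget}
There are a ball $\calb$ and drifts $E_\vp$, $0\le\vp\le1$, bounded in $C^k(\rrd)$ for every $k$, with the following properties. For $\vp>0$, the weak solution $u$ with drift $E_\vp$ and datum $U$ is supported in $\calb$ and has a limit $u_\infty$ in $L^1$. For every $T$ there is $\vp>0$ such that $|u(t)-u_\infty|_1\ge\frac12|U|_1$ for $t\le T$.
\end{lemma}

\pf{Proof.} Let $0\le\zeta\le1$ be smooth, compactly supported in $\{|x_1|<2,\ |x'|^2<2\delta\}$ and equal to $1$ on the support of $U$. For $\Lambda>0$ put
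$$\Phi(x)=\sqrt{1+|x-\Lambda e_1|^2},\qquad E_\vp=\zeta F-(1-\zeta+\vp\zeta)\nabla\Phi.$$
The bound for $|E_\vp|_\infty$ is independent of $\vp$ and $\Lambda$. So, by \eqref{bounds}, $p=g(u)\le\Pi$ for a constant $\Pi\ge1$ independent of $\vp$ and $\Lambda$. Fix $\Lambda=2\Pi+8$. On the support of $\zeta$ we have $\Lambda-3<\Phi<\Lambda+4$, and elsewhere $E_\vp=-\nabla\Phi$. Let $\vp>0$ and $\xi=\Phi+p$.

{\it Step 1. Confinement.} Let $\bar\mu=\Lambda+\Pi+5$. Where $\xi>\bar\mu-1$ we have $\Phi>\Lambda+4$. Since $U\le G(\bar\mu-\Phi)$, Remark \ref{local} shows that $u\le G(\bar\mu-\Phi)$ for all times. So we may take $\calb=\{\Phi\le\bar\mu\}$.

{\it Step 2. The slope of the well dries up.} Let $Y=\{\Pi+3\le\Phi\le\Pi+4\}$. We claim that
\begin{equation}\label{dry}
\lim_{T\to\infty}\frac1T\int_0^T\!\!\int_Yu\,dx\,dt=0.
\end{equation}
Let $0<h\le\frac14$, $\Pi+3\le\mu\le\Pi+5$ and $f=\chi((\xi-\mu)/h)$. Where $\xi<\mu+h$ we have $\Phi<\Lambda-3$, so \eqref{flux2} holds by Remark \ref{local}. Moreover, $f=0$ on the ball $\{\Phi<2\}$. The Poincar\'e inequality on the ball $\{\Phi<\mu-h\}$ now gives
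$$\int_0^\infty\!\!\int_{\{\Phi<\mu-h\}}f^2\,dx\,dt<\infty.$$
On the shell $\{\mu-2h\le\Phi<\mu-h\}$, the inequality $p\ge3h$ implies $f=1$. Finitely many such shells cover $Y$, so $\int_0^\infty|Y\cap\{p\ge3h\}|\,dt<\infty$. As $h$ is arbitrary and $u$ is bounded, \eqref{dry} follows.

{\it Step 3. All the mass enters the well.} Let $\phi=-(x_1-\Lambda)^2-N|x'|^2$ with $N\ge1$. By \eqref{F},
$$E_\vp\cdot\nabla\phi\ge\frac{2\vp}\Phi\big((x_1-\Lambda)^2+N|x'|^2\big)-C\zeta|x'|^2,$$
where $C$ does not depend on $N$. Fix $N$ so large that the right-hand side is positive for all $x\ne\Lambda e_1$. Since $\nabla\phi\ne0$ there, we can then fix $N'$ so large that $\Delta e^{N'\phi}\ge0$ on the compact set $\calb\cap\{\Phi\ge\Pi+4\}$. Let $\psi$ be a smooth function equal to $e^{N'\phi}$ on $\{\Phi\ge\Pi+4\}$ and to $0$ on $\{\Phi\le\Pi+3\}$. Then
$$\frac d{dt}\int u\psi=\int(u^m\Delta\psi+uE_\vp\cdot\nabla\psi)\ge c_\vp\int_{\{\Phi>\Pi+4\}}u-C_\vp\int_Yu.$$
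Since $\int u\psi$ is bounded, \eqref{dry} yields times $t_i\to\infty$ such that
$$\omega_i:=\int_{\{\Phi>\Pi+4\}}u(t_i)\,dx\longrightarrow0.$$

Let $v_i$ be the weak solution with drift $-\nabla\Phi$ and datum $u(t_i)1_{\{\Phi\le\Pi+4\}}$. It converges by Theorem \ref{main}. It stays below $G(2\Pi+4-\Phi)$, so it is also a weak solution with drift $E_\vp$. By Proposition \ref{exist}(b),(c), we have $|u(t_i+t)-v_i(t)|_1\le\omega_i$ for all $t\ge0$. Hence $u(t)$ converges in $L^1$. Its limit $u_\infty$ vanishes on $\{\Phi>\Pi+4\}$, and in particular on the support of $\zeta$.

{\it Step 4. This takes arbitrarily long.} The function $U$ is a stationary weak solution for the drift $E_0$, and $|E_\vp-E_0|\le\vp$. By Proposition \ref{exist}(c),
$$|u(t)-u_\infty|_1\ge\int\zeta u(t)\,dx\ge|U|_1-Ce^{Ct}\vp,$$
with $C$ independent of $\vp$. This proves the last assertion. \eop

\pf{Proof of Theorem \ref{slow}.} Multiply the fields $E_\vp$ by a fixed cut-off function which equals $1$ on $\calb$ and is supported in a ball $B(0,\varrho)$. This does not change the solutions of Lemma \ref{gadget}. Choose disjoint balls $B(x_k,\varrho r_k)$ inside the unit ball. If $u$ is a solution with drift $E_\vp$, then
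$$u_k(t,x)=A_k^a\,u\Big(\frac{A_kt}{r_k^2},\frac{x-x_k}{r_k}\Big)\quad\mbox{has the drift}\quad E^k(x)=\frac{A_k}{r_k}E_\vp\Big(\frac{x-x_k}{r_k}\Big).$$
First choose $A_k\in(0,2^{-k})$ so small that $\|E^k\|_{C^k}\le2^{-k}$ for all $\vp\in[0,1]$. This fixes the masses $M_k=A_k^ar_k^d|U|_1$. Next choose $T_k\uparrow\infty$ such that $\eta(t)\le M_{k+1}/2$ for $t\ge T_k$. Finally, by Lemma \ref{gadget}, choose $\vp=\vp_k>0$ such that $u_k(t)$ is at distance at least $M_k/2$ from its limit for $t\le T_k$.

Let $\Phi_0$ be smooth, zero on the unit ball and equal to $|x|$ for large $|x|$. The field $E=-\nabla\Phi_0+\sum_kE^k$ is $C^\infty$. The $u_k$ have disjoint supports, so by \eqref{bounds} their sum $u$ is a weak solution with drift $E$. It is unique by Proposition \ref{exist}(c). Since $\sum M_k<\infty$, it converges in $L^1$, and the limit is a stationary solution. For $T_k\le t\le T_{k+1}$ we have $|u(t)-u_\infty|_1\ge M_{k+1}/2\ge\eta(t)$. \eop

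The last proof combines known linear estimates. Harnack inequalities have been used in a similar way for viscous conservation laws, for instance in \cite{Dal,DS}. We need the following form of Harris' theorem \cite[Theorem 1.3]{HM}. Let $P$ be a Markov kernel and $V\ge0$ a function with $PV\le\vartheta V+K$, where $\vartheta<1$. Suppose that $P(x,\cdot)\ge\eta\pi$ on $\{V\le R\}$, for a probability measure $\pi$, some $\eta>0$ and some $R>2K/(1-\vartheta)$. Then there are $\vp>0$ and $\bar\vartheta<1$, depending only on $\vartheta,K,R,\eta$, such that
\begin{equation}\label{harris}
\int(1+\vp V)\,d|wP|\le\bar\vartheta\int(1+\vp V)\,d|w|
\end{equation}
for all signed measures $w$ of total mass zero.

\pf{Proof of Theorem \ref{nondeg}.} Fix $K$. Let $u,v$ solve the $n$-th regularized problem from the proof of Proposition \ref{exist}, with smooth data of mass $M$ which are bounded by $K$ and supported in $B(0,K)$. The constants below are independent of $n$, for large $n$. Both solutions are uniformly bounded, and $E_n$ satisfies (v) with $c_0/2$ outside a fixed ball.

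Consider operators $\call=A(t,x)\Delta+B(t,x)E_n\cdot\nabla$ such that $c\le A\le C$, $|B|\le C$, and $B\ge b_0/2$ outside a fixed ball. For small $\theta>0$, the function $V=\exp(\theta\sqrt{1+|x|^2})$ satisfies $\call V\le-cV+C$. We have $u_t=\call^*u$ with $A=\beta_n(u)/u$ and $B=b_n(u)$, so $\sup_t\int u(t)V\,dx\le C$. Also, $u$ solves the uniformly parabolic divergence form equation
$$u_t=\dv(\beta_n'(u)\nabla u-E_nb_n(u)u),$$
whose coefficients are bounded. Aronson's Gaussian upper bound \cite{Ar} gives
$$u(t+1,x)\le C\int e^{-c|x-y|^2}u(t,y)\,dy\le C/V(x).$$
The same estimates hold for $v$.

For $\tau\ge0$, the difference $w(t)=u(t+1)-v(t+1+\tau)$ has mass zero and solves $w_t=\call^*w$, where now $A$ and $B$ are difference quotients of $\beta_n$ and of $rb_n(r)$. Both solutions are uniformly small outside a fixed ball, so $B\ge b_0/2$ there. For fixed $n$ the coefficients are H\"older continuous, and $w(k+1)=w(k)P_{k,k+1}$, where $P_{s,t}$ is the transition function of $\call$. We have $P_{k,k+1}V\le e^{-c}V+C$. The Krylov--Safonov Harnack inequality \cite{KS}, applied to $P_{s,k+1}f$ with $f\ge0$, gives
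$$P_{k,k+1}(x,\cdot)\ge\eta_R\,P_{k+1/2,k+1}(0,\cdot)\qquad\mbox{on }\{V\le R\},$$
where $\eta_R>0$ depends only on $R$, $V$ and the bounds for the coefficients. Iterating \eqref{harris}, we get $|w(t)|_1\le Ce^{-\lambda t}$. Letting $n\to\infty$,
$$|S(t)u_0-S(t+\tau)v_0|_1\le Ce^{-\lambda t}\qquad\mbox{for all }t,\tau\ge0.$$
By mollification this extends to bounded data of mass $M$ with compact support. All such solutions therefore converge exponentially to the same limit $u_M$, which solves the stationary equation in the sense of distributions. General data are handled by density and contractivity. \eop

\section*{Appendix}

We prove Lemma \ref{field}. Write $n=d-1$ and $s=|x'|^2$. For $|x_1|<1$ let
$$\varphi(x_1)=\frac1{1-x_1^2},\qquad B(x_1)=e^{-\varphi(x_1)}.$$
Every expression below which contains a positive power of $B$ is extended by zero to $|x_1|\ge1$. For $\delta>0$ put
$$P=B(\delta B-s),\qquad U=G(P),\qquad H=\frac2n\,\varphi'P_+^{a+1}.$$
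Then $U$ is a constant multiple of $P_+^a$, it is supported in $\{|x_1|\le1,\ s\le\delta\}$, and $\nabla U^m=U\nabla P$ is continuous. Since $H\in C^1_0(\rrd)$, the field
$$\big(\dv_{x'}(Hx'),\ -\partial_1(Hx')\big)$$
is divergence free in the sense of distributions. It equals $P_+^aZ$, where
$$Z_1=\frac2n\varphi'\big(nP-2(a+1)Bs\big),\qquad Z'=-\frac2n\big((a+1)\varphi'\partial_1P+\varphi''P\big)x'.$$
The field $F=\nabla P+Z$ is smooth on $\rrd$, and $\nabla U^m-FU=-UZ$ is divergence free. Using $\partial_1P=\varphi'B(s-2\delta B)$, we compute
\begin{align*}
F_1&=-\Big(1+\frac{4(a+1)}n\Big)\varphi'B\,s,\\
F'&=-2B\Big[1+\frac sn\big((a+1)\varphi'^2-\varphi''\big)-\frac{\delta B}n\big(2(a+1)\varphi'^2-\varphi''\big)\Big]x'.
\end{align*}
The first formula gives $|F_1|\le Cs$. On $(-1,1)$, the function $B(2(a+1)\varphi'^2-\varphi'')$ is bounded. The function $(a+1)\varphi'^2-\varphi''$ is bounded below, because $\varphi'^2$ blows up at $\pm1$ faster than $\varphi''$. For small $\delta$ and $s\le2\delta$ the square bracket is therefore positive, and $F'\cdot x'\le0$. \eop

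\end{document}
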